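\documentclass[a4paper,twoside,10pt,leqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\bap}{\bar{\fp}}
\newcommand{\baq}{\bar{\fq}}
\newcommand{\N}{{\rm N}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Gal}{G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\disc}{disc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
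\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Decomposition subgroups via $\bZ_p$-towers]{Recovering decomposition subgroups of arithmetic curves from regulators in $\bZ_p$-towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of A.~Ivanov concerns isomorphisms between fundamental groups of arithmetic curves which respect the boundary and the product of class number and regulator of the finite covers. Under several hypotheses, it says that such an isomorphism matches the decomposition subgroups and the norms of all closed points. We give a short proof from classical facts. Infinite tame towers and the Tsfasman-Vl\u{a}du\c{t} theorem are replaced by a $\bZ_p$-extension in which the given point splits, together with Artin induction. The proof needs neither the generalized Riemann hypothesis nor the hypothesis on tame towers. Of the remaining independence hypotheses, it uses only that different points have non-commensurable decomposition subgroups.
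\end{abstract}

\maketitle

\section{Introduction}

Consider an arithmetic curve $\Spec \caO_{K,S}$, where $K$ is a number field and $S$ is a finite set of places including the archimedean ones. Its fundamental group is the Galois group $\Gal_{K,S}$ of the maximal extension $K_S/K$ unramified outside $S$. Each prime $\bap$ of $K_S$ has a decomposition subgroup $D_{\bap} \subseteq \Gal_{K,S}$, and we are interested in whether a topological isomorphism
\[ \sigma \colon \Gal_{K_1,S_1} \stackrel{\sim}{\longrightarrow} \Gal_{K_2,S_2} \]
respects these subgroups. A \emph{local correspondence on the curve} resp.\ \emph{on the boundary} is a $\sigma$-equivariant bijection $\sigma_{\ast}$ between the primes of $K_{1,S_1}$ and of $K_{2,S_2}$ lying outside resp.\ over the sets $S_i$, which is characterized by $\sigma(D_{\bap}) = D_{\sigma_{\ast}(\bap)}$. For a finite subextension $K_{1,S_1}/L_1/K_1$, we always write $L_2$ for the fixed field of $\sigma(\Gal_{L_1,S_1})$.

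The main result of Ivanov's article \cite{Iv2} passes from the boundary to the curve, provided that $\sigma$ preserves the products $h_L\Reg_L$ of class number and regulator. It assumes the generalized Riemann hypothesis (GRH), a condition (C4) on infinite tamely ramified towers, and one of two conditions (C2), (C3) on the independence of decomposition subgroups. The purpose of this article is to give a simpler proof. In place of all these assumptions, it uses only the following condition on $K,S$.

\begin{itemize}
\item[(C0)] If $\bap, \baq$ are primes of $K_S$ outside $S$ and $D_{\bap} \cap D_{\baq}$ is open in both $D_{\bap}$ and $D_{\baq}$, then $\bap = \baq$.
\end{itemize}

\noindent Equivalently, for each finite $K_S/L/K$, a prime of $K_S$ outside $S$ is determined by its decomposition subgroup in $\Gal_{L,S}$. So (C0) is just what is needed for the equation $\sigma(D_{\bap}) = D_{\sigma_{\ast}(\bap)}$ to single out a prime over every finite cover. We do not prove that it always holds.

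\begin{thm}\label{thm:main}
Let $\sigma \colon \Gal_{K_1,S_1} \stackrel{\sim}{\rightarrow} \Gal_{K_2,S_2}$ be a topological isomorphism between the fundamental groups of two arithmetic curves. Suppose that
\begin{itemize}
\item[(1)] each $\caO_{K_i,S_i}^{\ast}$ contains at least two rational primes, the decomposition subgroups at the primes in $S_i$ are the full local Galois groups, and $\sigma$ admits a local correspondence on the boundary;
\item[(2)] both pairs $K_i,S_i$ satisfy {\rm (C0)};
\item[(3)] $h_{L_1}\Reg_{L_1} = h_{L_2}\Reg_{L_2}$ for all sufficiently big\footnote{That is, for all $L_1$ containing some fixed finite subextension.} finite subextensions $K_{1,S_1}/L_1/K_1$.
\end{itemize}
Then $\sigma$ admits a local correspondence $\sigma_{\ast}$ on the curve. It is the inverse limit of compatible bijections
\[ \sigma_{\ast,L_1} \colon |\Spec \caO_{L_1,S_1}| \stackrel{\sim}{\longrightarrow} |\Spec \caO_{L_2,S_2}| \]
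between the sets of closed points, one for each finite $K_{1,S_1}/L_1/K_1$. These bijections preserve absolute norms, and hence residue characteristics and absolute inertia degrees.
\end{thm}

Assumptions (1) and (3) and the conclusion are those of \cite{Iv2}. Each of (C2), (C3) implies (C0) (Lemma \ref{lm:C0}), so Ivanov's theorem is a special case.

\begin{cor}[\cite{Iv2} Theorem 1.3]\label{cor:Ivanov}
The conclusion of Theorem \ref{thm:main} holds if {\rm (1)} and {\rm (3)} hold and each pair $K_i,S_i$ satisfies {\rm (C2)} or {\rm (C3)}. The further assumptions {\rm GRH} and {\rm (C4)} of \cite{Iv2} can be omitted.
\end{cor}

The basic idea, that the growth of $h_L\Reg_L$ in an infinite tower detects the primes which split in it, is due to Ivanov, who was guided by Tamagawa's work \cite{Ta} over finite fields. The obstacle is the discriminant in the class number formula, whose wild part is not controlled by $\sigma$. For this reason \cite{Iv2} works with tame towers. It applies the theorem of Tsfasman-Vl\u{a}du\c{t} \cite{TV}, \cite{Zy} to them, develops relative versions of the resulting invariants, reaches wild towers by a further limit, and then proves separate criteria for decomposition subgroups under (C2) and under (C3).

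We cancel the discriminant instead. Over a totally imaginary field, any prime outside $S$ splits completely in some $\bZ_p$-extension. In such a tower, the normalized logarithms of the residues of the zeta functions converge to a sum over the split primes, by dominated convergence. We now form a linear combination of these limits over several base fields, so that the corresponding combination of permutation characters is concentrated near the conjugates of the generators of one decomposition subgroup. A Frobenius element is non-trivial in the cyclotomic $\bZ_p$- \emph{and} $\bZ_{\ell}$-extensions, while an inertia element is trivial in at least one of them. Hence the combination vanishes on all inertia subgroups, and the discriminants drop out exactly.

Some of the devices used here have a history. Proposition \ref{prop:limit} is an analogue for $\bZ_p$-towers of the limit formula in \cite{TV}; sums over the split primes of an infinite extension were studied earlier by Ihara \cite{Ih}. Its proof borrows from Serre \cite{Se2} the idea of bounding a set of Frobenius elements in a $p$-adic Lie extension by means of a finite layer which varies with the size of the primes. Cancellation of discriminants along relations between permutation characters underlies Brauer's class number relations \cite{Br}. Two independent $\bZ_p$-extensions were used to study primes outside $S$ in \cite{Iv1} Section 2.4, and our descent from an open subgroup follows \cite{Iv1} Remark 1.2. Later reconstruction results with restricted ramification, such as \cite{Sh} and \cite{Zh}, concern infinite sets $S$. We know of no proof of Corollary \ref{cor:Ivanov}, even under GRH and (C4), other than the original one.

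\subsection*{Notation}
Primes are non-archimedean, $S^f(L)$ is the set of primes of $L$ over $S$, and $\N$ is the absolute norm. For a finite subextension $K_S/L/K$, let $\zeta_{L,S}$ be the Dedekind zeta function of $L$ without its Euler factors at $S^f(L)$, and put
\[ \kappa_L := \lim_{s \to 1} (s-1)\zeta_{L,S}(s), \qquad \eta_L := h_L \Reg_L \prod_{\fq \in S^f(L)} (1 - \N\fq^{-1}). \]
Let $w_L$ be the number of roots of unity in $L$. Let $\pi_L$ be the permutation character of $\Gal_{K,S}$ on $\Gal_{K,S}/\Gal_{L,S}$, so $\pi_L(x)$ is the number of cosets fixed by $x$. For a prime $\fp \notin S$ of $K$, we denote by $F_{\fp} \in \Gal_{K,S}$ a Frobenius element, which is unique up to conjugacy. The characteristic function of a set $A$ is $\one_A$. Subgroups of pro-finite groups are closed, and homomorphisms are continuous.

\subsection*{Outline of the paper}
Section \ref{sec:towers} lists the classical facts we use and proves the limit formula in $\bZ_p$-towers. Section \ref{sec:mass} attaches to each pro-cyclic subgroup of $\Gal_{K,S}$ a number, its mass, which detects decomposition subgroups and norms. In Section \ref{sec:anab} we show that $\sigma$ preserves the mass of decomposition subgroups and deduce Theorem \ref{thm:main}.

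\section{Residues of zeta functions in $\bZ_p$-towers}\label{sec:towers}

\subsection{Preliminaries: four classical facts}\label{sec:facts} \mbox{}

\begin{itemize}
\item[(F1)] \emph{$\bZ_p$-extensions} (\cite{Wa} Proposition 13.2, Theorem 13.4). A $\bZ_p$-extension of a number field $K$ is unramified outside $p$, and $K$ has at least $r_2(K) + 1$ independent $\bZ_p$-extensions.

\item[(F2)] \emph{The class number formula.} For a finite totally imaginary subextension $K_S/M/K$ it reads
\[ \log \kappa_M = \log \eta_M - \log w_M + \delta_M, \quad \text{where } \delta_M := \tfrac{1}{2}[M:\bQ]\log 2\pi - \tfrac{1}{2}\log|\disc(M)|. \]

\item[(F3)] \emph{The conductor-discriminant formula} (\cite{Se1} Chap.\ VI, \S\S 2--3). Let $K_S/E/K$ be a finite Galois subextension. For $\fp \in S^f(K)$, let $I_{\fp,0} \supseteq I_{\fp,1} \supseteq \dots$ be the inertia group and the higher ramification groups of a prime of $E$ over $\fp$. For every intermediate field $E/M/K$,
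\[ \log|\disc(M)| = \pi_M(1)\log|\disc(K)| + \sum_{\fp \in S^f(K)} \frac{\log \N\fp}{\sharp I_{\fp,0}} \sum_{j \geq 0} \sum_{x \in I_{\fp,j}} \bigl(\pi_M(1) - \pi_M(x)\bigr). \]

\item[(F4)] \emph{Hecke $L$-functions near $s = 1$} (\cite{IK} Proposition 5.7, Theorem 5.35; cf.\ also \cite{LO} Lemmas 5.4, 5.6). Let $\chi$ be a primitive ray class character of a number field $L$ with $\chi^2 \neq 1$. Let $\ff$ be its conductor and $Q := \log(3\N\ff)$. Its $L$-function $\cL(s,\chi)$ has $O(Q)$ non-trivial zeros $\rho$ with $|\operatorname{Im}\rho| \leq 1$, counted with multiplicity. Each of them satisfies $(1 - \operatorname{Re}\rho)^{-1} = O(Q)$, and therefore
\[ \frac{\cL'}{\cL}(s,\chi) = \sum_{|\operatorname{Im}\rho| \leq 1} \frac{1}{s - \rho} + O(Q) = O(Q^2) \qquad (1 \leq s \leq 2). \]
The implied constants depend only on $L$.
\end{itemize}

\subsection{The limit formula} \mbox{}

Write $G := \Gal_{K,S}$. For a bounded class function $f \colon G \rightarrow \bR$, not necessarily continuous, set
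\[ P(f,s) := \sum_{\fp \notin S} \sum_{m \geq 1} \frac{f(F_{\fp}^m)}{m \, \N\fp^{ms}}. \]
This converges absolutely for $s > 1$. If $f \geq 0$, then also $P(f,1) \in [0,\infty]$ is defined. The orbits of $F_{\fp}$ on $G/\Gal_{L,S}$ correspond to the primes of $L$ over $\fp$, and their lengths are the inertia degrees. Thus
\begin{equation}\label{eq:logzeta}
P(\pi_L,s) = \log \zeta_{L,S}(s) \qquad (s > 1).
\end{equation}

For the rest of this section, fix an odd prime $p$ and a normal subgroup $H \subseteq G$ with $G/H \cong \bZ_p$. For $n \geq 1$, let $H_n \supseteq H$ be the subgroup of index $p^n$ in $G$. Given a finite subextension $K_S/L/K$, let $L^{(n)}$ be the fixed field of $\Gal_{L,S} \cap H_n$. Then $L^{(n)}/L$ is cyclic, its degree divides $p^n$, and $[L^{(n)}:L] \geq p^n/[L:K]$. Since $H_n$ is normal, an element of $G$ fixes the coset $y(\Gal_{L,S} \cap H_n)$ if and only if it fixes $y\Gal_{L,S}$ and lies in $H_n$. Hence
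\begin{equation}\label{eq:perm}
\pi_{L^{(n)}} = [L^{(n)}:L] \cdot \pi_L \one_{H_n}.
\end{equation}

\begin{prop}\label{prop:limit}
For every finite subextension $K_S/L/K$,
\[ \lim_{n \to \infty} \frac{\log \kappa_{L^{(n)}}}{[L^{(n)}:L]} = P(\pi_L\one_H, 1) < \infty. \]
In particular, $P(\one_H,1) < \infty$.
\end{prop}

\begin{proof}
Put $d_n := [L^{(n)}:L]$, $P_n(s) := P(\pi_L\one_{H_n},s)$ and $P_{\infty}(s) := P(\pi_L\one_H,s)$. The functions $\pi_L\one_{H_n}$ decrease to $\pi_L\one_H \geq 0$. So for each $s > 1$ we have
\begin{equation}\label{eq:monotone}
P_n(s) \searrow P_{\infty}(s) \qquad \text{and} \qquad -P_n'(s) \searrow -P_{\infty}'(s) \geq 0.
\end{equation}
By \eqref{eq:logzeta} and \eqref{eq:perm}, $d_nP_n = \log\zeta_{L^{(n)},S}$. Integrating the logarithmic derivative of $(s-1)\zeta_{L^{(n)},S}(s)$ from $1$ to $2$ gives
\begin{equation}\label{eq:integral}
\frac{\log\kappa_{L^{(n)}}}{d_n} = P_n(2) + \int_1^2 u_n(s)\,ds, \qquad \text{where } u_n(s) := -P_n'(s) - \frac{1}{d_n(s-1)}.
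\end{equation}
By \eqref{eq:monotone}, $u_n \rightarrow -P_{\infty}'$ pointwise on $(1,2]$. We have to find an integrable majorant.

First we show that there is a constant $C$, independent of $n$ and $s$, such that
\begin{equation}\label{eq:bound}
|u_n(s)| \leq Cn^2 \qquad (n \geq 1,\ 1 < s \leq 2).
\end{equation}
We have $\zeta_{L^{(n)}}(s) = \zeta_L(s)\prod_{\chi \neq 1}\cL(s,\chi)$, where $\chi$ runs through the non-trivial characters of the Galois group of $L^{(n)}/L$. Each $\chi$ has order dividing $p^n$, so $\chi^2 \neq 1$. It is unramified outside $p$ by (F1). In the ring of integers $\caO$ of a $p$-adic field, the exponential map shows that $1 + p^{n+1}\caO = (1 + p\caO)^{p^n}$. Hence the conductor of $\chi$ divides $p^{n+1}$, and $\frac{\cL'}{\cL}(s,\chi) = O(n^2)$ by (F4). Moreover, $\frac{\zeta_L'}{\zeta_L}(s) + \frac{1}{s-1}$ is bounded on $(1,2]$, and removing the Euler factors at $S^f(L)$ changes the logarithmic derivative of each of the $d_n$ factors by $O(1)$. Summing and dividing by $d_n$ gives \eqref{eq:bound}.

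Now fix $s \in (1,2]$, and let $j$ be the least positive integer with $p^{-j} \leq s - 1$. Note that $j \leq 1 + |\log(s-1)|$. For $n \leq j$ we have $|u_n(s)| \leq Cj^2$ by \eqref{eq:bound}. For $n \geq j$ we use $d_n \geq p^j/[L:K]$, and then \eqref{eq:monotone} together with \eqref{eq:bound} for the layer $j$, to get
\[ 0 \leq \frac{1}{d_n(s-1)} \leq [L:K] \qquad \text{and} \qquad 0 \leq -P_n'(s) \leq -P_j'(s) \leq Cj^2 + [L:K]. \]
Thus for all $n$,
\[ |u_n(s)| \leq C\bigl(1 + |\log(s-1)|\bigr)^2 + [L:K], \]
and the right side is integrable over $(1,2]$. By dominated convergence, \eqref{eq:integral} tends to the finite number
\[ P_{\infty}(2) - \int_1^2 P_{\infty}'(s)\,ds = \lim_{s \searrow 1} P_{\infty}(s) = P_{\infty}(1). \]
The last equality holds because the series $P_{\infty}$ has non-negative terms.
\end{proof}

\subsection{Cancellation of the discriminants} \mbox{}

\begin{prop}\label{prop:cancel}
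Let $K$ be totally imaginary, and let $\theta = \sum_L c_L\pi_L$ be a finite linear combination with $c_L \in \bQ$. If $\theta$ vanishes on the inertia subgroup of every prime of $K_S$, then
\[ P(\theta\one_H,1) = \lim_{n \to \infty} \sum_L c_L \frac{\log\eta_{L^{(n)}}}{[L^{(n)}:L]}. \]
\end{prop}

\begin{proof}
By Proposition \ref{prop:limit}, the series on the left converges absolutely and the formula holds with $\kappa$ in place of $\eta$. It remains to dispose of the other two terms in (F2).

For a number field $M$, Euler's function satisfies $\sqrt{w_M/2} \leq \varphi(w_M) \leq [M:\bQ]$. So $\log w_{L^{(n)}} = O(n)$, which contributes nothing to the limit.

Next, fix $n$ and apply (F3) to a field $E$ containing the finitely many fields $L^{(n)}$. As $[M:\bQ] = \pi_M(1)[K:\bQ]$, we can write $\delta_M = \Delta(\pi_M)$ for all $E/M/K$, where $\Delta(f)$ is a fixed linear combination of values of $f$ at elements of inertia groups (the identity being one of them). By \eqref{eq:perm} and the assumption on $\theta$,
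\[ \sum_L c_L\frac{\delta_{L^{(n)}}}{[L^{(n)}:L]} = \Delta\Bigl(\sum_L c_L\pi_L\one_{H_n}\Bigr) = \Delta(\theta\one_{H_n}) = 0. \qedhere \]
\end{proof}

\section{Detection of decomposition subgroups}\label{sec:mass}

\subsection{The independence conditions} \mbox{}

For a prime $\bap$ of $K_S$ outside $S$, the group $D_{\bap}$ is pro-cyclic, generated by the Frobenius element. Let $p \in \caO_{K,S}^{\ast}$ be a rational prime, and let $D_{\bap,p}$ denote a pro-$p$-Sylow subgroup of $D_{\bap}$. In \cite{Iv2} Section 4.1 the following conditions are considered.
\begin{itemize}
\item[(C1)] Whenever $\bap \neq \baq$ are primes of $K_S$, the group $D_{\bap,p} \cap D_{\baq,p}$ has infinite index in $D_{\bap,p}$.
\item[(C3)] Whenever $\fp \neq \fq$ are primes of a finite subextension $K_S/L/K$, the prime $\fq$ has an infinite decomposition group in the maximal subextension of $K_S/L$ in which $\fp$ splits completely.
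\end{itemize}
Condition (C2) is by definition (C1) together with two limit formulas, which we do not need.

\begin{lm}\label{lm:C0}
Each of {\rm (C1)}, {\rm (C2)}, {\rm (C3)} implies {\rm (C0)}.
\end{lm}

\begin{proof}
Suppose that $\bap \neq \baq$ lie outside $S$ and that $D := D_{\bap} \cap D_{\baq}$ is open in both groups. The pro-$p$-Sylow subgroup of $D$ is $D_{\bap,p} \cap D_{\baq,p}$, and it is open in $D_{\bap,p}$. So (C1) and (C2) fail. Now choose a finite $K_S/L/K$ in which $\bap,\baq$ have different restrictions $\fp,\fq$. The open subgroup $D \cap \Gal_{L,S}$ of $D_{\baq} \cap \Gal_{L,S}$ lies in $D_{\bap}$, so it acts trivially on every Galois subextension of $K_S/L$ in which $\fp$ splits completely. So (C3) fails too.
\end{proof}

\subsection{The mass of a pro-cyclic subgroup} \mbox{}

As before, $G = \Gal_{K,S}$. The open subgroups of a pro-cyclic group $Z$ are the groups $Z^m$ of $m$-th powers, $m \geq 1$.

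\begin{Def}
For a pro-cyclic subgroup $Z \subseteq G$, let $\theta_Z$ be the characteristic function of the set of topological generators of conjugates of $Z$. The \textbf{mass} of $Z$ is
\[ \nu(Z) := P(\theta_Z,1) \in [0,\infty]. \]
In other words, $\nu(Z)$ is the sum of $1/(m\N\fp^m)$ over the pairs $(\fp,m)$ with $\fp \notin S$, $m \geq 1$, such that $Z = D_{\bap}^m$ for some prime $\bap$ of $K_S$ over $\fp$.
\end{Def}

\begin{lm}\label{lm:mass} \mbox{}
\begin{itemize}
\item[(i)] We have $\nu(Z) > 0$ if and only if $Z$ is an open subgroup of $D_{\bap}$ for some $\bap$ outside $S$.
\item[(ii)] Assume {\rm (C0)}, and let $Z = D_{\bap}$ with $\bap$ over $\fp \notin S$. Then
\[ \nu(Z) = \sum_{m \geq 1,\; Z^m = Z} \frac{1}{m\,\N\fp^m}. \]
In particular, $\N\fp$ is determined by the group $Z$ and the number $\nu(Z)$.
\end{itemize}
\end{lm}

\begin{proof}
(i) is immediate from the definition. (ii): If $Z = D_{\baq}^m$ with $\baq$ outside $S$, then $\baq = \bap$ by (C0). This gives the formula. The sum converges and contains the term $m = 1$, so it is strictly decreasing as a function of $\N\fp$.
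\end{proof}

We approximate $\theta_Z$ at finite level. For an open normal subgroup $V \subseteq G$, let $\theta_{Z,V}$ be the characteristic function of the set of $x \in G$ whose image in $G/V$ generates a conjugate of $ZV/V$. The first part of the next lemma is a form of Artin's induction theorem.

\begin{lm}\label{lm:approx} \mbox{}
\begin{itemize}
\item[(i)] $\theta_{Z,V}$ is a finite $\bQ$-linear combination of permutation characters $\pi_L$.
\item[(ii)] If $V$ runs through a decreasing sequence with trivial intersection, then $\theta_{Z,V} \rightarrow \theta_Z$ pointwise.
\end{itemize}
\end{lm}

\begin{proof}
(i): For a cyclic subgroup $A$ of $\Gamma := G/V$, let $\theta_A$ be the characteristic function of the generators of the conjugates of $A$. The number of fixed points of $x \in \Gamma$ on $\Gamma/A$ depends only on the conjugacy class of $\langle x \rangle$, and it is non-zero exactly when $\langle x \rangle$ is conjugate to a subgroup of $A$. So the permutation character of $\Gamma/A$ is a positive integral multiple of $\theta_A$ plus an integral combination of the $\theta_B$ with $B \subsetneq A$. The claim follows by induction on $\sharp A$.

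(ii): The functions $\theta_{Z,V} \geq \theta_Z$ decrease along the sequence. Suppose that $\theta_{Z,V}(x) = 1$ for all $V$, and let $Y$ be the closed subgroup generated by $x$. The sets $\{y \in G \colon yYy^{-1}V = ZV\}$ are closed, non-empty and nested. By compactness they have a common element $y$. Then $yYy^{-1} = Z$, that is, $\theta_Z(x) = 1$.
\end{proof}

\section{The local correspondence}\label{sec:anab}

We identify $\Gal_{K_1,S_1}$ and $\Gal_{K_2,S_2}$ via $\sigma$ and call this group $G$. It carries two systems of Frobenius elements and inertia subgroups, and we write $P_i$, $\nu_i$ for the series and the mass formed with respect to $K_i,S_i$. The permutation characters $\pi_{L_1} = \pi_{L_2}$ do not depend on $i$.

\begin{prop}\label{prop:equal_mass}
Assume that $K_1,K_2$ are totally imaginary, that $\caO_{K_1,S_1}^{\ast}$ contains two rational primes, and that $\eta_{L_1} = \eta_{L_2}$ for all finite $K_{1,S_1}/L_1/K_1$. Let $Z = D_{\bap}$ for a prime $\bap$ of $K_{1,S_1}$ outside $S_1$. Then $\nu_1(Z) = \nu_2(Z)$.
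\end{prop}

\begin{proof}
Let $p \neq \ell$ be rational primes in $\caO_{K_1,S_1}^{\ast}$, with $p$ odd, and let $z \in Z$ be the Frobenius element of $\bap$. By (F1), the $\bZ_p$-module $\Hom(G,\bZ_p)$ has rank at least $2$, so some non-zero element of it vanishes at $z$. Its kernel $H$ satisfies
\[ Z \subseteq H \qquad \text{and} \qquad G/H \cong \bZ_p. \]

Let $\psi_p \colon G \rightarrow \bZ_p$ and $\psi_{\ell} \colon G \rightarrow \bZ_{\ell}$ be the surjections given by the cyclotomic $\bZ_p$- and $\bZ_{\ell}$-extensions of $K_1$. No prime splits completely in either of these, so there is a $k$ with $\psi_p(z) \notin p^k\bZ_p$ and $\psi_{\ell}(z) \notin \ell^k\bZ_{\ell}$. Let $V$ be an open normal subgroup of $G$ contained in $\psi_p^{-1}(p^k\bZ_p) \cap \psi_{\ell}^{-1}(\ell^k\bZ_{\ell})$. If $\theta_{Z,V}(x) = 1$, then $x$ and $z$ generate the same non-zero subgroups of $\bZ/p^k\bZ$ and of $\bZ/\ell^k\bZ$. In particular,
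\[ \psi_p(x) \neq 0 \qquad \text{and} \qquad \psi_{\ell}(x) \neq 0. \]
For both $i = 1$ and $i = 2$, the maps $\psi_p$, $\psi_{\ell}$ define a $\bZ_p$- and a $\bZ_{\ell}$-extension of $K_i$. By (F1), the inertia subgroup of any prime of $K_{i,S_i}$ is killed by at least one of them. Hence $\theta_{Z,V}$ vanishes on all inertia subgroups of both systems.

By Lemma \ref{lm:approx}(i), we may therefore apply Proposition \ref{prop:cancel} to $K_1$ and to $K_2$, with the same $H$ and the same expression of $\theta_{Z,V}$ through permutation characters. The two right hand sides agree term by term, so
\[ P_1(\theta_{Z,V}\one_H,1) = P_2(\theta_{Z,V}\one_H,1). \]
Let $V$ run through a decreasing sequence with trivial intersection; one exists because $K_{1,S_1}$ is countable. By Lemma \ref{lm:approx}(ii), $\theta_{Z,V}\one_H$ tends pointwise to $\theta_Z\one_H$, which equals $\theta_Z$ since $H$ is normal and contains $Z$. The two series are dominated termwise by $P_1(\one_H,1)$ resp.\ $P_2(\one_H,1)$, and these converge by Proposition \ref{prop:limit}. In the limit we get $\nu_1(Z) = \nu_2(Z)$.
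\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The Euler factors at the boundary.} Let $U \subseteq G$ be open, with fixed fields $L_1,L_2$. Passing to $U$-orbits in the correspondence on the boundary gives a bijection $S_1^f(L_1) \rightarrow S_2^f(L_2)$. By (1), the completions at corresponding primes have isomorphic absolute Galois groups. For a finite extension $k/\bQ_r$ with residue field of order $q$, local class field theory identifies the abelianized absolute Galois group with $\hat{\bZ} \times \bZ_r^{[k:\bQ_r]} \times \mu(k)$. This group determines $r$, as the only prime at which its rank exceeds $1$, and then $q - 1$, as the order of its prime-to-$r$ torsion. So the bijection preserves norms, and (3) gives $\eta_{L_1} = \eta_{L_2}$ for all sufficiently small $U$.

Each $K_{i,S_i}$ contains the $p$-th roots of unity for some odd prime $p$. Hence we can choose an open normal subgroup $G' \subseteq G$ whose fixed fields $K_1',K_2'$ are totally imaginary, and such that $\eta_{L_1} = \eta_{L_2}$ for all open $U \subseteq G'$. Proposition \ref{prop:equal_mass} applies to $G' = \Gal_{K_i',S_i}$, also with the indices $1$, $2$ exchanged. From now on, $\nu_i$ denotes the mass with respect to $K_i',S_i$.

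\smallskip
\emph{The bijection.} Let $X_i$ be the set of primes of $K_{i,S_i}$ outside $S_i$, and put $D_{\bap}' := D_{\bap} \cap G'$ for $\bap \in X_i$. Let $\bap \in X_1$. By Proposition \ref{prop:equal_mass} and Lemma \ref{lm:mass}(i), we have $\nu_2(D_{\bap}') = \nu_1(D_{\bap}') > 0$, so $D_{\bap}'$ is an open subgroup of $D_{\baq}'$ for some $\baq \in X_2$. In the same way, $D_{\baq}'$ is an open subgroup of $D_{\bap_0}'$ for some $\bap_0 \in X_1$. Condition (C0) forces $\bap_0 = \bap$, and hence
\[ D_{\bap}' = D_{\baq}'. \]
By (C0) for $K_2,S_2$, this equation determines $\baq$, and we set $\sigma_{\ast}(\bap) := \baq$. Exchanging the indices yields an inverse map, so $\sigma_{\ast} \colon X_1 \rightarrow X_2$ is a bijection.

As $G'$ is normal, $D_{x\bap}' = xD_{\bap}'x^{-1}$ for all $x \in G$. Thus $\sigma_{\ast}$ is $G$-equivariant. It therefore preserves stabilizers, that is, $D_{\bap} = D_{\sigma_{\ast}(\bap)}$, and by (C0) this property characterizes it. For an open subgroup $U \subseteq G$ with fixed fields $L_i$, we have $U \backslash X_i = |\Spec\caO_{L_i,S_i}|$. Passing to orbits gives the compatible bijections $\sigma_{\ast,L_1}$, whose inverse limit is $\sigma_{\ast}$.

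\smallskip
\emph{The norms.} Let $\bap_1 \in X_1$ and $\bap_2 := \sigma_{\ast}(\bap_1)$. The group $Z := D_{\bap_1}' = D_{\bap_2}'$ satisfies $\nu_1(Z) = \nu_2(Z)$. Condition (C0) passes from $K_i$ to $K_i'$, so Lemma \ref{lm:mass}(ii) gives $\N(\bap_1|_{K_1'}) = \N(\bap_2|_{K_2'})$. Since $\bap_i$ is unramified, for every open $U \subseteq G$ with fixed fields $L_i$ we have
\[ \N(\bap_i|_{L_i}) = \N(\bap_i|_{K_i})^{(D_{\bap_i} \,:\, D_{\bap_i} \cap U)}, \]
and the exponent does not depend on $i$. Taking $U = G'$ shows that $\N(\bap_1|_{K_1}) = \N(\bap_2|_{K_2})$. Taking $U$ arbitrary then shows that $\sigma_{\ast,L_1}$ preserves norms.
\end{proof}

Together with Lemma \ref{lm:C0}, this also proves Corollary \ref{cor:Ivanov}.

\begin{rem}
A footnote to \cite{Iv2} Theorem 1.3 indicates that (3) may be replaced by a condition on infinite towers. In the proof above, (3) enters only through the limit in Proposition \ref{prop:cancel}. It is therefore enough to assume that
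\[ \log(h_{M_1}\Reg_{M_1}) - \log(h_{M_2}\Reg_{M_2}) = o([M_1:L_1]) \]
whenever $L_1$ is sufficiently big, $p$ is odd, and $M_1$ runs through the layers of a $\bZ_p$-extension of $L_1$ inside $K_{1,S_1}$.
\end{rem}

\end{document}
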